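\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}

\begin{document}
\begin{center}
{\Large\bf On the bi-Hamiltonian reduction to the\\ \smallskip
Calogero-Moser system: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bartocci, Falqui,
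Mencattini, Ortenzi, and Pedroni that two projections lead from a Poisson
pair on $T^*\gl(n,\R)$ to that of the attractive rational Calogero-Moser
system. Spectral projectors provide the reduced brackets, the canonical
coordinates, and the Lax pairs.
\end{abstract}

\section{Introduction}

The system of $n$ particles on a line with an inverse-square pair potential
was solved by Calogero \cite{Cal} in the quantum case and by Moser
\cite{Mos} in the classical one. Olshanetsky and Perelomov \cite{OP}
recognized its trajectories as the eigenvalues of a matrix in uniform
motion, and Kazhdan, Kostant, and Sternberg \cite{KKS} accounted for this by
symplectic reduction.

A second Poisson bracket for the system was found by Magri and Marsico
\cite{MM}. Bartocci, Falqui, Mencattini, Ortenzi, and Pedroni \cite{BFMOP}
proved that, in the attractive case, this bracket also comes from matrices.
Their theorem says that a Poisson pair on $T^*\gl(n,\R)$, with its
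hierarchy, descends to a space of conjugacy classes and then to an open
subset of $\R^{2n}$, where it yields the Magri-Marsico brackets and the
Calogero-Moser flows. The papers \cite{AAJ,AR,FM} take this reduction as
their starting point, and \cite{BT} interprets it in noncommutative geometry
while keeping its two steps. The argument of \cite{BFMOP} is the simplest
earlier proof that we know.

Here we prove the whole theorem by a shorter route. A matrix with distinct
eigenvalues can be written as $A=\sum_i\lambda_iE_i$, and moving $A$ in the
direction $E_j$ does not change the projectors $E_i$. This observation puts
both reduced brackets in normal form at once, so that no brackets of traces
have to be computed on the space of matrices. The same projectors give an
explicit change of basis, from which all the assertions about the
Calogero-Moser phase space follow. In particular, we dispense with the two
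longest calculations of \cite{BFMOP}, on transversality and on tangency, and
with the appeal to Marsden-Weinstein reduction. Apart from linear algebra
and calculus, we only use the fact that the dual of a Lie algebra is a
Poisson manifold. Several ingredients are classical or come from
\cite{BFMOP}; they are proved here and credited in the remarks.

Section 2 introduces the Poisson pair. The two projections occupy Sections 3
and 4, and the complete statement is collected in Theorem~\ref{main}.
Section 5 treats two particles, and Section 6 compares the two proofs.

\section{The Poisson pair on $T^*\gl(n)$}

All matrices are real, and $\Id$ is the identity. Points of $T^*\gl(n)$ are
pairs $(A,B)$ of $n\times n$ matrices, and $dF=(\xi,\eta)$ means
$dF=\tr(\xi\,dA+\eta\,dB)$. For $dF_i=(\xi_i,\eta_i)$ we set
\begin{equation}\label{pair}
\begin{aligned}
\{F_1,F_2\}_0&=\tr(\eta_1\xi_2-\eta_2\xi_1)\ ,\\
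\{F_1,F_2\}_1&=\tr\bigl(A(\eta_1\xi_2-\eta_2\xi_1)+B[\eta_1,\eta_2]\bigr)\ .
\end{aligned}
\end{equation}
The first bracket is the canonical one. The second is the Lie-Poisson
bracket of the Lie algebra of block matrices
$\left(\begin{smallmatrix}\eta&\xi\\0&0\end{smallmatrix}\right)$.
The translation $A\mapsto A+t\Id$ turns it into
$\{\cdot,\cdot\}_1+t\{\cdot,\cdot\}_0$, so the two brackets are compatible.

For $k\ge1$, the function $H_k=\frac1k\tr A^k$ has differential
$(A^{k-1},0)$. Hence (\ref{pair}) gives the bi-Hamiltonian hierarchy
\begin{equation}\label{hier}
X_k:=\{\cdot,H_k\}_0=(0,A^{k-1})\ ,\qquad X_{k+1}=\{\cdot,H_k\}_1\ .
\end{equation}
The integral curves of $X_k$ are the lines $(A,B+tA^{k-1})$.

We say that a bracket {\em projects\/} along a surjective submersion if
brackets of pull-backs are pull-backs. When both brackets project, the
Jacobi identities and the compatibility pass to the base. So do the fields
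$X_k$ and the relations (\ref{hier}), provided that the $H_k$ are
pull-backs.

\begin{rem}
In \cite{BFMOP} the pair (\ref{pair}) is constructed from the torsionless
tensor $V\mapsto AV$. The Lie-Poisson description is noted in Section 3 of
that paper, following a suggestion of its referee.
\end{rem}

\section{The first projection}

We call a matrix {\em simple\/} if it has $n$ distinct real eigenvalues, and
{\em ordered\/} if it is diagonal with strictly increasing entries. Simple
matrices form an open set. On it, the eigenvalues
$\lambda_1<\dots<\lambda_n$ and the spectral projectors
$E_i=\prod_{j\ne i}(A-\lambda_j\Id)/(\lambda_i-\lambda_j)$ are smooth
functions of $A$, and an eigenbasis can locally be chosen smoothly.

Let $\CM$ be the open set of pairs of simple matrices such that, in an
eigenbasis of either one, all off-diagonal entries of the other are nonzero.
The group $G=GL(n,\R)$ acts on $\CM$ by simultaneous conjugation, and
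visibly preserves (\ref{pair}) and the $H_k$. Put
\[
\CP=\{(A,B)\in\CM\mid B\mbox{ is ordered and }
A_{i+1,i}=|A_{i,i+1}|\mbox{ for }i<n\}\ .
\]
Since $A_{i,i+1}\ne0$, this set is locally an open subset of a linear space
of dimension $n^2+1$.

\begin{prop}\label{first}
The action gives a diffeomorphism $(G/\R^*)\times\CP\to\CM$. Thus
$\CM/G\simeq\CP$, and the Poisson pair and the hierarchy project on this
manifold. The projection of $X_k$ has the Lax form
\begin{equation}\label{lax}
\partial_kA=[\xi_k,A]\ ,\qquad \partial_kB=[\xi_k,B]+A^{k-1}\ .
\end{equation}
\end{prop}
\begin{proof}
Conjugate a given pair so that $B$ is ordered. The remaining freedom is
conjugation by $\diag(d_1,\dots,d_n)$. It brings the pair into $\CP$ exactly
when the ratios $r_i=d_{i+1}/d_i$ satisfy
$r_i|r_i|=|A_{i,i+1}|/A_{i+1,i}$. As $r\mapsto r|r|$ is a diffeomorphism of
$\R^*$, exactly one element of $G/\R^*$ takes the given pair into $\CP$, and
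it depends smoothly on the pair. This provides the smooth inverse.

The brackets and the hierarchy project by invariance. For $(A,B)\in\CP$ and
small $t$, the projected integral curve is $h(t)(A,B+tA^{k-1})h(t)^{-1}$,
with $h$ smooth and $h(0)=\Id$. Its velocity at $t=0$ is (\ref{lax}), with
$\xi_k=\dot h(0)$.
\end{proof}

\begin{rem}
The sets $\CM$ and $\CP$, and the rescaling, are those of
\cite[Section 4]{BFMOP}. We have only added that the smoothness of the
rescaling already implies the transversality of $\CP$ to the orbits.
\end{rem}

\section{The second projection}

The second projection is
$\pi=(I_1,\dots,I_n,J_1,\dots,J_n):\CM/G\to\R^{2n}$, where $I_k=H_k$ and
$J_k=\tr(A^{k-1}B)$. Write $A=\sum_i\lambda_iE_i$ as above and put
$\mu_i=\tr(E_iB)$. The functions $\lambda_i,\mu_i$ are $G$-invariant, and
\begin{equation}\label{IJ}
I_k=\frac1k\sum_i\lambda_i^k\ ,\qquad J_k=\sum_i\mu_i\lambda_i^{k-1}
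\qquad\mbox{for all }k\ge1\ .
\end{equation}
Let $A=g\Lambda g^{-1}$, with $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ and
$g$ locally smooth. Then $dA=\sum_iE_i\,d\lambda_i+[dg\,g^{-1},A]$, so that
for every matrix $C$
\begin{equation}\label{key}
\tr(C\,dA)=\sum_i\tr(E_iC)\,d\lambda_i+\tr\bigl([A,C]\,dg\,g^{-1}\bigr)\ .
\end{equation}
We shall use this identity twice, with $C=E_i$ and with $C=B$.

\begin{prop}\label{normal}
For $s=0,1$ we have on $\CM$
\begin{equation}\label{DN}
\{\lambda_i,\lambda_j\}_s=0\ ,\qquad
\{\mu_i,\lambda_j\}_s=\lambda_i^s\,\delta_{ij}\ ,\qquad
\{\mu_i,\mu_j\}_s=0\ .
\end{equation}
\end{prop}
\begin{proof}
Taking $C=E_i$ in (\ref{key}) gives $d\lambda_i=(E_i,0)$. From the
definition of $\mu_i$ we have $d\mu_i=(\zeta_i,E_i)$ for some matrix
$\zeta_i$. For small $t$, the matrix $A+tE_j$ has the same projectors as
$A$. Hence $\mu_i(A+tE_j,B)$ is constant, and $\tr(E_j\zeta_i)=0$ for all
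$i,j$. Now substitute in (\ref{pair}), using $AE_i=\lambda_iE_i$ and
$[E_i,E_j]=0$. We get $\{\lambda_i,\lambda_j\}_s=0$ and
\begin{align*}
\{\mu_i,\lambda_j\}_s&=\lambda_i^s\tr(E_iE_j)=\lambda_i^s\,\delta_{ij}\ ,\\
\{\mu_i,\mu_j\}_s&=\lambda_i^s\tr(E_i\zeta_j)-\lambda_j^s\tr(E_j\zeta_i)=0\ ,
\end{align*}
as claimed.
\end{proof}

\begin{coro}\label{second}
The map $\pi$ is a submersion onto an open set $U\subset\R^{2n}$, and the
Poisson pair and the hierarchy project on $U$. With $m=k+l+s-2$, the
projected brackets are those of Magri and Marsico,
\begin{equation}\label{MM}
\{I_k,I_l\}_s=0\ ,\qquad \{J_l,I_k\}_s=mI_m\ ,\qquad
\{J_k,J_l\}_s=(l-k)J_m\ ,
\end{equation}
where for $m=0$ the last two right-hand sides are read as $n$ and $0$.
\end{coro}
\begin{proof}
The differentials of the $\lambda_i,\mu_i$ are independent, because the
matrix of their brackets for $s=0$ is invertible. Thus $(\lambda,\mu)$ is a
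submersion. By (\ref{DN}) both brackets project along it, and by (\ref{IJ})
all the $I_k=H_k$ and $J_k$ are pull-backs. Moreover, (\ref{IJ}) for
$k\le n$ is a global change of coordinates on
$\{\lambda_1<\dots<\lambda_n\}\times\R^n$. Indeed, the power sums determine
$\lambda$, a Vandermonde system then determines $\mu$, and the Jacobian
determinant is the square of the Vandermonde determinant. Finally, the
Leibniz rule gives $\{I_k,I_l\}_s=0$, $\{J_l,I_k\}_s=\sum_i\lambda_i^m$ and,
for $k\ne l$, $\{J_k,J_l\}_s=(l-k)\sum_i\mu_i\lambda_i^{m-1}$.
\end{proof}

\begin{rem}
The functions $(\lambda,\mu)$ are the action-angle variables of \cite{Ruij},
and the change of coordinates (\ref{IJ}) is used in \cite{BFMOP} to study
the rank and the injectivity of $\pi$. Falqui and Mencattini \cite{FM}
obtained the normal form (\ref{DN}) for the reduced pair, starting from the
theorem of \cite{BFMOP} and using generators of Nijenhuis functions; see
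\cite{Gor} for the identification of their variables with the $\mu_i$. We go
in the opposite direction and deduce the reduction from (\ref{DN}). Identity
(\ref{key}) is familiar from perturbation theory and from the reduction to
spin Calogero-Moser systems (see, e.g., \cite{BBT}).
\end{rem}

It remains to find the particles in $U$. To positions $x_1<\dots<x_n$ and
momenta $y_1,\dots,y_n$ we associate the matrices $D$ and $L$ given by
\[
D=\diag(x_1,\dots,x_n)\ ,\qquad L_{ii}=y_i\ ,\qquad
L_{ij}=\frac1{x_i-x_j}\quad(i\ne j)\ .
\]
Then $\frac12\tr L^2=\frac12\sum_iy_i^2-\sum_{i<j}(x_i-x_j)^{-2}$ is the
attractive Calogero-Moser Hamiltonian. Let $\CQ$ be the set of pairs $(L,D)$
with $L$ simple. It is an open part of the phase space, and it is not empty
(take distinct $y_i$ and widely separated $x_i$). If $e=(1,\dots,1)^T$, then
$\CQ$ consists precisely of the solutions of
\begin{equation}\label{comm}
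[B,A]=ee^T-\Id
\end{equation}
with $A$ simple and $B$ ordered.

\begin{lemma}\label{gauge}
Let $(A,B)$ satisfy (\ref{comm}), and let $S\in\{A,B\}$ be simple, with
spectral projectors $\Pi_1,\dots,\Pi_n$ listed by increasing eigenvalue. The
matrix $g$ with columns $\Pi_1e,\dots,\Pi_ne$ is invertible, $g^{-1}Sg$ is
ordered, and
\[
ge=e\ ,\qquad e^Tg=e^T\ .
\]
In particular, $g^{-1}(A,B)g$ also satisfies (\ref{comm}).
\end{lemma}
\begin{proof}
Since $\Pi_i$ commutes with $A$ or with $B$, we have
$0=\tr(\Pi_i[B,A])=e^T\Pi_ie-1$. So $e^Tg=e^T$, and the columns of $g$ are
nonzero and form an eigenbasis of $S$. Also, $ge=\sum_i\Pi_ie=e$.
\end{proof}

We apply the lemma once to each of the two matrices.

\begin{prop}\label{phase}
The set $\CQ$ lies in $\CP$, and $\pi$ maps it diffeomorphically onto an
open subset of $U$. Under this identification, $(x,y)$ are canonical
coordinates for the first bracket, with $\{x_i,y_j\}_0=\delta_{ij}$.
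\end{prop}
\begin{proof}
For $(L,D)\in\CQ$, take $S=L$ in the lemma. Then $g$ is a smooth function on
$\CQ$ and $g^{-1}(L,D)g=(\Lambda,D')$. By the definition of $\mu_i$ and by
(\ref{comm}),
\[
D'_{ii}=\mu_i\ ,\qquad D'_{ij}=\frac1{\lambda_j-\lambda_i}\quad(i\ne j)\ .
\]
No off-diagonal entry of $L$ or $D'$ vanishes, so $(L,D)$ lies in $\CM$, and
hence in $\CP$. The same formulas show that $(\lambda,\mu)$ determine the
orbit of $(L,D)$. Since this orbit meets $\CP$ only once, $\pi$ is injective
on $\CQ$.

Now restrict (\ref{key}) to $\CQ$, with $C=D$. Since $[L,D]=\Id-ee^T$ and
$e^Tdg=0$, it reads
\[
\sum_ix_i\,dy_i=\sum_i\mu_i\,d\lambda_i+d\log|\det g|\ .
\]
Therefore $\sum_idx_i\wedge dy_i=\sum_id\mu_i\wedge d\lambda_i$. The
injective map $(x,y)\mapsto(\mu,\lambda)$ is thus symplectic, and so it is a
diffeomorphism onto an open set. The last claim follows from (\ref{DN}).
\end{proof}

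\begin{prop}\label{flows}
The vector fields (\ref{lax}) are tangent to $\CQ$. Their restrictions are
the Calogero-Moser flows, that is, the canonical Hamiltonian vector fields
of $\frac1k\tr L^k$. On $\CQ$ one can take
\begin{equation}\label{xi}
(\xi_k)_{ij}=\frac{(L^{k-1})_{ij}}{x_i-x_j}\quad(i\ne j)\ ,\qquad
(\xi_k)_{ii}=-\sum_{j\ne i}(\xi_k)_{ij}\ .
\end{equation}
\end{prop}
\begin{proof}
The whole line $(L,D+tL^{k-1})$ satisfies (\ref{comm}). For small $t$, the
lemma with $S=D+tL^{k-1}$ gives a smooth $g(t)$, with $g(0)=\Id$, such that
$g(t)^{-1}(L,D+tL^{k-1})g(t)\in\CQ$. As $\CQ\subset\CP$, this is the
projected integral curve, which proves tangency. By Corollary~\ref{second},
$\pi$ takes (\ref{lax}) to the field $\{\cdot,H_k\}_0$ on $U$, and
Proposition~\ref{phase} identifies the latter with the canonical Hamiltonian
field of $\frac1k\tr L^k$. Finally, take $\xi_k=-\dot g(0)$. Its
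off-diagonal entries are read from (\ref{lax}), because $\partial_kB$ is
diagonal, and its rows sum to zero, because $g(t)e=e$.
\end{proof}

\begin{rem}
Lemma~\ref{gauge} is an explicit version of the classical normal form for
(\ref{comm}), for which see \cite{KKS,Wil,Eti}. Diagonalizing either matrix
is the usual explanation of self-duality, and it also underlies the proof of
injectivity in \cite{BFMOP}. Following the line $D+tL^{k-1}$ is the
projection method of \cite{OP}.
\end{rem}

Proposition~\ref{first}, Corollary~\ref{second}, and
Propositions~\ref{phase} and~\ref{flows} together prove the result of
\cite{BFMOP}.

\begin{theorem}\label{main}
The Poisson pair (\ref{pair}) and its hierarchy (\ref{hier}) project along
the surjective submersions
\[
\CM\longrightarrow\CM/G\simeq\CP\stackrel{\pi}{\longrightarrow}
U\subset\R^{2n}\ .
\]
On $\CP$ the flows have the Lax form (\ref{lax}), and on $U$ the brackets
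are the Magri-Marsico brackets (\ref{MM}). The flows are tangent to
$\CQ\subset\CP$, which $\pi$ identifies with an open subset of $U$. There
the first bracket is canonical in $(x,y)$, and the bi-Hamiltonian hierarchy
is that of the attractive rational $n$-particle Calogero-Moser system.
\end{theorem}

\section{Example: two particles}

Put $q=x_1-x_2<0$ and $p=y_1-y_2$. The set $\CQ$ is given by $|pq|>2$, and
on it $\delta:=\lambda_2-\lambda_1=\sqrt{p^2-4/q^2}$. Comparing the traces
and the discriminants of the conjugate matrices $D$ and $D'$, we find
\[
x_1+x_2=\mu_1+\mu_2\ ,\qquad q^2=(\mu_1-\mu_2)^2-\frac4{\delta^2}\ .
\]
By (\ref{DN}) we have $\{\mu_1+\mu_2,\delta\}_1=\delta$, and so
$\{x_1+x_2,q^2\}_1=8/\delta^2$. The left-hand side equals
$-4q\{x_1,x_2\}_1$, whence
\[
\{x_1,x_2\}_1=-\frac2{q\,\delta^2}\ ,
\]
in agreement with \cite[Section 6]{BFMOP}. As observed there, the pole at
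$\delta=0$ prevents the second bracket from extending to the whole phase
space.

\section{Final remarks}

We have kept the spaces and the maps of \cite{BFMOP}, so the two proofs can
be compared step by step. There, transversality is established by solving a
linear system for the component of a vector along the orbit; here it needs
no separate argument. There, the second projection requires the brackets of
the traces, the Cayley-Hamilton theorem, and a second slice; here it follows
from $\tr(E_j\zeta_i)=0$, and the matrices $\zeta_i$ are never computed.
There, the canonical form of the first bracket is referred to
Marsden-Weinstein reduction; here it is (\ref{key}) with $C=B$. There,
tangency is proved by proposing a matrix $\xi_k$ and checking its
commutation relations entry by entry; here it follows from $[A^{k-1},A]=0$
and Lemma~\ref{gauge}, and $\xi_k$ comes out at the end.

The proof also shows where the interaction enters. By (\ref{DN}), the
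structure on $U$ is that of $n$ free particles, and the potential is due
only to the choice of the local section $\CQ$ of $\pi$. If the right-hand
side of (\ref{comm}) is multiplied by $c>0$, the same argument gives another
local section, with pair potential $-c^2(x_i-x_j)^{-2}$ and the same
brackets (\ref{MM}).

\end{document}
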